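# Reconstructing bounded-degree graphs with $n^{3/2+o(1)}$ effective resistance queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every connected $n$-vertex graph of maximum degree $n^{o(1)}$ can be reconstructed from $n^{3/2+o(1)}$ effective resistance queries by a randomized polynomial-time algorithm. The algorithm needs only $O(\log n)$ bits of each answer. To our knowledge, no subquadratic bound was known even for cubic graphs. If the degree and the treewidth are both bounded, $n^{1+o(1)}$ queries suffice, and no tree decomposition has to be supplied. Without a degree bound, deciding whether two given vertices are adjacent requires $\Omega(n^2)$ queries. The last two results address questions of Bennett, Black, Nayyeri and Warton.

## 1. Introduction

An algorithm knows the vertex set $V$ of a hidden graph $G$, with $|V|=n$. A query is a pair $x,y\in V$, and the answer is the effective resistance $R(x,y)$. The algorithm must find the edges of $G$.

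We allow edge weights (conductances) $w(x,y)\ge1$, and put $w(x,y)=0$ on non-edges. The *degree* of $x$ is $d(x)=\sum_y w(x,y)$, so $x$ has at most $d(x)$ neighbors. Unweighted graphs are the main case. Running times count arithmetic operations.

### Previous results

All $\binom n2$ resistances determine a graph [WSBT09, HMMT18]. Bennett, Black, Nayyeri and Warton [BBNW] studied what can be done with fewer queries. The relevant results in the arXiv version of their paper are the following.

- **Reconstruction.** If only $k$ entries of the adjacency matrix are unknown, then $k$ queries determine them. This bound is quadratic when the whole graph is unknown. The authors note that "subquadratic algorithms are not known for any family of graphs beyond bounded-degree trees."
- **Treewidth.** If a tree decomposition of width $k$ is *given*, then $O(k^2n)$ queries suffice. Finding the decomposition is left open.
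- **Property testing.** A tester that runs in time $f$ in the bounded-degree model can be simulated with $O(f\cdot(n+\rho^2))$ resistance queries. Here $\rho$ is the largest size of a resistance ball of radius 1. It is constant when degree and treewidth are bounded, but can be linear for expanders.
- **Adjacency.** Deciding whether two given vertices are adjacent takes between $\Omega(n)$ and $O(n^2)$ queries. Closing this gap is left open.

Two related models are better understood. With shortest-path queries, bounded-degree graphs can be reconstructed with $\widetilde O(n^{3/2})$ queries [KMZ18], recently improved to $n^{4/3+o(1)}$ [BuG26]. Those algorithms rely on geodesics and do not apply to resistances. The $\Omega(n\log n)$ lower bound for bounded-degree trees [BaG23] does apply, since the two metrics agree on trees.

With queries to entries of an inverse matrix, Lugosi, Truszkowski, Velona and Zwiernik [LTVZ21] obtain $\widetilde O(n)$ queries for bounded degree and treewidth. They assume that the matrix is generic, which the Laplacian of an unweighted graph need not be.

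### New results

Our main theorem needs only connectivity and a known degree bound.

**Theorem 1.** Let $D\ge1$ and $3\le\Delta\le n$ be integers. There is a randomized algorithm that, with probability at least $1-2/n^2$, reconstructs any given connected graph of maximum degree at most $\Delta$, including its weights. It uses
$$O\big(D\,2^D\,\Delta^{4D^2+4}\;n^{3/2+1/D}\log^3 n\big)$$
queries. For $D=\lceil(\log n/\log\Delta)^{1/3}\rceil$, it runs in polynomial time and the number of queries is
$$n^{3/2}\exp\!\big(O((\log n)^{2/3}(\log\Delta)^{1/3})\big).$$
This is $n^{3/2+o(1)}$ whenever $\Delta=n^{o(1)}$. For unweighted graphs and large $n$, the same holds if every answer has an arbitrary additive error of at most $n^{-9}$, fixed in advance.

**Theorem 2.** Fix $k$ and $\Delta$. Connected graphs of treewidth at most $k$ and maximum degree at most $\Delta$ can be reconstructed, with no error and without a given decomposition, using
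$$n\exp\big(O(\sqrt{\log n\log\log n})\big)=n^{1+o(1)}$$
queries in expectation.

**Theorem 3.** In any graph, the edges at a given vertex $u$ can be found deterministically with at most $(d(u)+1)(n-1)$ queries.

Thus any algorithm that makes $f$ adjacency-list queries on graphs of maximum degree $\Delta$ can be simulated with $O(\Delta nf)$ resistance queries. This removes $\rho$, and with it the treewidth assumption, from the property-testing reduction of [BBNW].

**Theorem 4.** Let $n\ge12$. Any randomized algorithm that decides, with error at most $1/3$, whether two given vertices are adjacent needs more than $(n-3)^2/10^4$ queries in the worst case. This holds even for connected unweighted graphs of treewidth at most 3. The same bound holds for computing the degree of a given vertex and for deciding planarity.

### Method

For Theorem 1, we turn about $\sqrt n$ random vertices into sinks. After preprocessing, one resistance query gives the probability that a random walk from $x$ reaches $b$ before it reaches a sink. This probability changes by a factor of at most $\Delta$ along an edge. We use such probabilities to split any vertex set into much smaller parts, while keeping the ends of each edge together with reasonable probability. We then recurse. The key step is Lemma 7, which shows how to sample useful targets $b$.

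Several ingredients come from earlier work. Our clusters are analogues of the Thorup–Zwick clusters [TZ01], which were used for reconstruction in [KMZ18]. We also use min-wise hashing [Bro97] and region growing [LR99]. Section 3 builds on the Schur complement idea of [BBNW], with pruning in the spirit of [MG82]. A different, greedy method of neighborhood selection for attractive Gaussian models appears in [KKMM19].

## 2. Preliminaries

Assume that $G$ is connected. Let $L$ be its Laplacian, $L^+$ the pseudoinverse of $L$, and $e_x$ the indicator vector of $x$. Then
$$R(x,y)=(e_x-e_y)^TL^+(e_x-e_y).$$
The function $R$ is a metric, and $R(x,y)\le1$ for every edge $xy$.

The random walk steps from $x$ to $y$ with probability $w(x,y)/d(x)$. If the maximum degree is at most $\Delta$, each neighbor is chosen with probability at least $1/\Delta$.

We use standard facts about Green's functions; see [LP16, Chapter 2]. For nonempty $S\subseteq V$, let $g_S$ be the inverse of $L[V\setminus S,V\setminus S]$, extended by zeros to $V\times V$. Then $d(y)g_S(x,y)$ is the expected number of visits to $y$ made by a walk from $x$ before it hits $S$. Consequently, for $x,b\notin S$,
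$$\Pr_x[\text{the walk visits } b\text{ before }S]=\frac{g_S(x,b)}{g_S(b,b)}.\tag{1}$$
Visits at time zero always count.

Write $g_z$ for $g_{\{z\}}$. For $z\in S$ and $S'=S\setminus\{z\}$,
$$
\begin{aligned}
g_z(x,y)&=\tfrac12\big(R(x,z)+R(y,z)-R(x,y)\big),\\
g_S(x,y)&=g_z(x,y)-g_z[x,S']\;g_z[S',S']^{-1}\,g_z[S',y].
\end{aligned}\tag{2}
$$
The second line is the block inversion formula.

Let $\nu_x$ be the distribution of the first vertex of $S$ visited by a walk from $x$. Let $\Pi$ be the matrix with columns $\nu_x$. Then $Lg_S=I-\Pi$. For vectors $\alpha,\alpha'$ whose entries sum to zero,
$$\alpha^TL^+\alpha'=\alpha^Tg_S\,\alpha'+(\Pi\alpha)^TL^+(\Pi\alpha').\tag{3}$$
To check this, substitute $\alpha=Lg_S\alpha+\Pi\alpha$, and likewise for $\alpha'$. Then use $g_SLg_S=g_S$ and $g_S\Pi=0$.

## 3. Extracting neighbors from a candidate list

Let $N(u)$ be the set of neighbors of $u$.

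**Lemma 5.** Given $u$ and $C\subseteq V\setminus\{u\}$, there is a deterministic procedure that makes at most $(d(u)+1)|C|$ queries. If $N(u)\subseteq C$, it returns $N(u)$ and the weights of the edges at $u$.

*Proof.* For nonempty $Y\subseteq V\setminus\{u\}$, let $\nu_x$ be the hitting distribution on $Y\cup\{u\}$. Define
$$c_Y(y)=\sum_x w(u,x)\,\nu_x(y)\qquad(y\in Y).$$
Three properties are immediate:

- (a) $c_Y(y)\ge w(u,y)$.
- (b) $\sum_{y\in Y}c_Y(y)\le d(u)$.
- (c) If $N(u)\subseteq Y$, then $c_Y(y)=w(u,y)$ for all $y\in Y$.

Next we show how to compute $c_Y$. Fix $y'\in Y$ and let $f=g_u(\cdot,y')$. Then $f(u)=0$ and $Lf=e_{y'}-e_u$, so $\sum_xw(u,x)f(x)=1$. Since $f$ is harmonic outside $Y\cup\{u\}$, we have $f(x)=\sum_{y\in Y}\nu_x(y)f(y)$. Therefore $\sum_{y\in Y} c_Y(y)g_u(y,y')=1$ for every $y'\in Y$, that is,
$$c_Y=g_u[Y,Y]^{-1}\mathbf 1.\tag{4}$$
By (2), the resistances within $Y\cup\{u\}$ determine $c_Y$.

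The procedure starts with $Y=\emptyset$. For each $x\in C$ in turn, it does the following:

1. Query $x$ against every vertex of $Y\cup\{u\}$.
2. Add $x$ to $Y$ and compute $c_Y$.
3. Simultaneously delete all $y$ with $c_Y(y)<1$.

By (b), $|Y|\le d(u)$ after each round, which gives the query bound. By (a), no neighbor is ever deleted. If $N(u)\subseteq C$, then (c) applies in the last round and gives the exact neighbors and weights. ∎

Theorem 3 follows by taking $C=V\setminus\{u\}$. If $G$ is disconnected, skip every $x$ with $R(u,x)=\infty$.

Lemma 5 also reduces reconstruction to finding a small set $F$ of pairs that contains all edges. Applying the lemma to each vertex and its partners in $F$ recovers $G$ with at most $2(\Delta+1)|F|$ queries. Below, to *record* a pair means to add it to $F$.

## 4. Proof of Theorem 1

Set
$$J=4D^2,\qquad K=\Delta^{J+1},\qquad Q=\lceil n^{1/(2D)}\rceil,\qquad r=\lceil Q\ln(10n)\rceil,$$
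$$\tau=\lceil4\sqrt n\ln n\rceil+4,\qquad \ell=K\Delta^2r\tau .$$

### 4.1 Preprocessing

Draw $\lceil\sqrt n\rceil$ independent uniform vertices. Let $S$ be the set of vertices drawn, and let $U=V\setminus S$. Query all pairs in $S\times V$. Use Theorem 3 to find and record all edges that meet $S$. This costs $O(\Delta n^{3/2})$ queries.

Let $A_0$ be the set of vertices of $U$ with a neighbor in $S$. Then $|A_0|\le\Delta\lceil\sqrt n\rceil\le\ell$.

For $x,b\in U$, define
$$p(x,b)=\Pr_x[\text{the walk visits }b\text{ before }S],\qquad q(x,b)=p(x,b)+2/n.$$
By (1) and (2), computing $q(x,b)$ takes one further query, namely $R(x,b)$. The analysis uses only the inequalities
$$p(x,b)+1/n\le q(x,b)\le p(x,b)+3/n.\tag{5}$$
This slack will let us handle approximate answers.

**Lemma 6.**

1. If $y,y'\in U$ are adjacent and $x\in U$, then $q(y,x)\le\Delta\,q(y',x)$ and $q(x,y)\le\Delta\,q(x,y')$.
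2. With probability at least $1-n^{-2}$ over $S$, every $x\in U$ satisfies $\sum_{b\in U}q(x,b)\le\tau$.

*Proof.* (1) A walk from $y'$ steps to $y$ with probability at least $1/\Delta$, so $p(y',x)\ge p(y,x)/\Delta$. A walk that has reached $y$ steps next to $y'$ with probability at least $1/\Delta$, so $p(x,y')\ge p(x,y)/\Delta$. Both inequalities pass to $q$ by (5), since $\Delta\ge3$.

(2) Let $t=\tau-4$. Fix $x\in V$ and run an infinite walk from $x$, independently of $S$. Let $Z_x$ be the number of distinct vertices it visits before hitting $S$. The event $Z_x\ge t$ requires $S$ to miss the first $t$ distinct vertices of the walk. Hence
$$\Pr[Z_x\ge t]\le e^{-t/\sqrt n}\le n^{-4}.$$
By Markov's inequality and a union bound, with probability at least $1-n^{-2}$ we have $\Pr[Z_x\ge t\mid S]\le1/n$ for all $x$. In that case, for $x\in U$,
$$\sum_{b\in U}p(x,b)=\mathbb E[Z_x\mid S]\le t+1.$$
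Now apply (5). ∎

Call $S$ *good* if the conclusion of part 2 holds.

### 4.2 Splitting a set

For nonempty $X\subseteq U$, the procedure $\mathrm{Split}(X)$ works as follows.

1. Draw independent uniform *pivots* $x_1,\dots,x_r\in X$. For every $b\in U$, compute
$$m(b)=\max_{i}q(x_i,b).$$
If $\sum_{b\in U}m(b)>r\tau$, abort the whole algorithm. This never happens when $S$ is good.
2. Call $x\in X$ *heavy* if $Km(x)\ge1$. Record every pair in $X$ that contains a heavy vertex.
3. Draw $\ell$ independent vertices of $U$, each with probability proportional to $m$. Let $A$ consist of these vertices together with $A_0$. Compute $q(x,b)$ for all $x\in X$ and $b\in A$. For integers $i\ge0$, put
$$H_i(x)=\{b\in A:\ q(x,b)>\Delta^i m(b)\}.$$
4. Choose a uniform $j\in\{1,\dots,J\}$ and an independent uniform ordering of $A$. Label each $x\in X$ by the first element of $H_j(x)$. If this set is empty, $x$ gets no label.
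5. Group the labeled vertices by label. Return the groups of size at most $|X|/Q$.

The returned sets are disjoint. The procedure makes at most $rn+2\ell|X|$ queries. There are at most $Kr\tau\le\ell$ heavy vertices, so it records at most $\ell|X|$ pairs.

The next lemma shows that $A$ is likely to contain a target that is much easier to reach from $u$ than from any pivot.

**Lemma 7.** Fix a good $S$ and any pivots. If $u\in X$ is not heavy, then $H_{J+1}(u)\neq\emptyset$ with probability at least $1-1/e$ over step 3.

*Proof.* Let
$$B=\{b\in U:\ q(u,b)>Km(b)\},$$
so that $H_{J+1}(u)=A\cap B$. Since $q(u,u)\ge1>Km(u)$, we have $u\in B$. If $B$ meets $A_0$, we are done.

Otherwise, let $\partial B$ be the set of vertices outside $B$ with a neighbor in $B$. No vertex of $B$ is adjacent to $S$, so $\partial B\subseteq U$. A walk from $u$ must therefore visit $\partial B$ before $S$. By a union bound,
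$$1\le\sum_{c\in\partial B}p(u,c)\le K\sum_{c\in\partial B}m(c)\le K\Delta^2\sum_{b\in B}m(b).$$
The second inequality holds because $c\notin B$. For the third, each $c\in\partial B$ has a neighbor $b\in B$, and $m(c)\le\Delta m(b)$ by Lemma 6(1). Each $b$ has at most $\Delta$ neighbors.

Since $\sum_{b\in U}m(b)\le r\tau$, each sample in step 3 lies in $B$ with probability at least $1/(K\Delta^2r\tau)=1/\ell$. All $\ell$ samples miss $B$ with probability at most $1/e$. ∎

**Lemma 8.** Fix a good $S$ and an edge $uv$ with $u,v\in X$. With probability at least $\frac12n^{-2/J}$, $\mathrm{Split}(X)$ either records $uv$ or returns a set containing both $u$ and $v$.

*Proof.* For $b\in U$, define the cluster
$$C(b)=\{x\in X:q(x,b)>m(b)\}.$$
Order $X$ by decreasing $q(\cdot,b)$, breaking ties in a fixed way. If a pivot lies among the first $\lceil|X|/Q\rceil$ vertices, then $|C(b)|\le|X|/Q$. The probability that no pivot lies there is at most $e^{-r/Q}\le1/(10n)$. So with probability at least $9/10$, every cluster has size at most $|X|/Q$.

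Fix pivots with this property. The group with label $b$ is contained in $C(b)$, so every group is returned. If $u$ is heavy, then $uv$ is recorded. Otherwise, Lemma 7 gives $H_{J+1}(u)\ne\emptyset$ with probability at least $1-1/e$. Fix such a set $A$, and put $a_i=|H_i(u)|$. Then
$$n\ge a_0\ge a_1\ge\dots\ge a_{J+1}\ge1.$$

By Lemma 6(1), for $1\le j\le J$,
$$H_{j+1}(u)\subseteq H_j(u)\cap H_j(v),\qquad H_j(u)\cup H_j(v)\subseteq H_{j-1}(u).$$
Hence $u$ and $v$ get the same label whenever the first element of $H_{j-1}(u)$ lies in $H_{j+1}(u)$. By the AM–GM inequality, the probability of this event is
$$\frac1J\sum_{j=1}^J\frac{a_{j+1}}{a_{j-1}}\ \ge\ \Big(\frac{a_Ja_{J+1}}{a_0a_1}\Big)^{1/J}\ \ge\ n^{-2/J}.$$
Finally, $\frac9{10}(1-\frac1e)>\frac12$. ∎

### 4.3 The algorithm

A *trial* processes the set $U$ recursively. To process a set $X$:

- If $|X|\le\sqrt n$, record all pairs in $X$.
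- Otherwise, run $\mathrm{Split}(X)$ with fresh randomness and process each returned set.

Put
$$\pi=\big(\tfrac12n^{-2/J}\big)^D=2^{-D}n^{-1/(2D)}.$$
The algorithm preprocesses once, runs $T=\lceil4\pi^{-1}\ln n\rceil$ independent trials, and then applies Lemma 5 to the recorded pairs.

**Correctness.** Suppose $S$ is good. A set at recursion depth $i$ has size at most $n/Q^i$, and $Q^D\ge\sqrt n$. So there are at most $D$ levels of splitting.

Apply Lemma 8 conditionally at each level. It shows that a trial records any fixed edge inside $U$ with probability at least $\pi$. All trials miss that edge with probability at most $e^{-\pi T}\le n^{-4}$. The edges that meet $S$ were recorded during preprocessing. A union bound over the edges, together with Lemma 6(2), bounds the failure probability by $2/n^2$.

**Queries.** In one trial, the sets at any given depth are disjoint. Fewer than $\sqrt n$ of them are split. A level of splitting therefore makes at most $rn^{3/2}+2\ell n\le3\ell n$ queries and records at most $\ell n$ pairs. The sets that are not split are disjoint and contribute at most $n^{3/2}$ pairs in total.

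Including preprocessing and Lemma 5, the total number of queries is $O(\Delta TD\ell n)$. We have
$$T=O\big(2^Dn^{1/(2D)}\log n\big),\qquad \ell=O\big(\Delta^{4D^2+3}n^{1/2+1/(2D)}\log^2n\big),$$
which gives the first bound in Theorem 1.

For $D=\lceil(\log n/\log\Delta)^{1/3}\rceil$, both $D^2\log\Delta$ and $(\log n)/D$ are $O((\log n)^{2/3}(\log\Delta)^{1/3})$. This gives the second bound. The computation consists of polynomially many samplings, comparisons and matrix inversions.

### 4.4 Approximate answers

Let $G$ be unweighted, and let each answer have error at most $\delta=n^{-9}$.

Every matrix $M$ inverted in (2) or (4) is a principal submatrix of some $g_z$. Since $\|L\|\le2n$ in operator norm, eigenvalue interlacing gives $\|M^{-1}\|\le2n$. The computed version of $M$ has error $O(n\delta)$ in operator norm, so its inverse has error $O(n^3\delta)$.

The entries of $g_z$ lie in $[0,n]$. Hence (2) computes $g_S(x,y)$ with error $O(n^6\delta)$. Since $g_S(b,b)\ge1/d(b)\ge1/n$, formula (1) computes $p$ with error $O(n^7\delta)$, which is at most $1/n$ for large $n$. Adding $2/n$ to the computed value gives a function $q$ that is fixed once $S$ is fixed and that satisfies (5). Lemmas 6–8 therefore hold unchanged.

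Similarly, (4) computes $c_Y$ with error at most $1/(2n)$. In Lemma 5, we now delete $y$ when its computed value is below $1-1/(2n)$. Neighbors still survive, and every survivor has true value at least $1-1/n$.

Suppose $d(u)+1$ vertices survived a round. Then $d(u)+1<n$, and their true values would sum to at least $(d(u)+1)(1-1/n)>d(u)$, contradicting (b). So at most $d(u)$ vertices survive each round. If $N(u)\subseteq C$, the final survivors are exactly $N(u)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

In this section, $k$ and $\Delta$ are positive integers and implicit constants depend on them. We use the following theorem, in the analysis only.

> **Tree partitions** ([DO95]; see also [Woo09]). Let $G$ have treewidth at most $k$, and let every vertex have at most $\Delta$ neighbors. Then $V$ can be partitioned into bags of size at most $\omega=24k\Delta$ whose quotient graph is a forest.

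In the quotient graph, two bags are adjacent when an edge of $G$ joins them. Since $G$ is connected, the quotient is a tree $\mathcal T$. The edges leaving a bag have total weight at most $\eta=\omega\Delta$. In particular, $\mathcal T$ has maximum degree at most $\eta$.

For $a,b\in V$, define
$$f_{ab}(x)=\tfrac12\big(R(x,b)-R(x,a)\big).$$
By the triangle inequality, $f_{ab}$ changes by at most 1 along an edge. Also,
$$f_{ab}(x)-f_{ab}(y)=(e_a-e_b)^TL^+(e_x-e_y).$$

**Lemma 9.** For each integer $W\ge1$ there is an explicit $\beta=\beta(W)\ge e^{-O(W)}$ with the following property. If $X\subseteq V$ has $|X|\ge1/\beta$, and $a,b,x,y$ are independent uniform vertices of $X$, then
$$\Pr[f_{ab}(x)-f_{ab}(y)\ge W]\ge\beta.$$

*Proof.* Put $s=\eta W$, $P=\eta^{s+1}$ and $\beta=(4P)^{-4}5^{-2\omega}$. Root $\mathcal T$ at a weighted centroid, so that each branch at the root contains at most $|X|/2$ vertices of $X$.

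The bags at depth at most $s$ contain at most $\omega P\le|X|/4$ vertices. Deleting them leaves at most $P$ subtrees. One of these, with vertex set $A\subseteq V$, satisfies $|A\cap X|\ge|X|/(4P)$. At least $|X|/4$ vertices of $X$ lie neither in the deleted bags nor in the branch containing $A$. So a subtree in another branch, with vertex set $B$, satisfies $|B\cap X|\ge|X|/(4P)$.

Let $S=V\setminus(A\cup B)$, with hitting distributions $\nu_x$. For $a\in A$, the distribution $\nu_a$ is supported on the parent bag of $A$. The same holds for $B$. Hence the vectors
$$\xi_{ab}=(L^+)^{1/2}(\nu_a-\nu_b)\qquad(a\in A,\ b\in B)$$
lie in a space of dimension at most $2\omega$.

We next bound their lengths from below. The two parent bags are joined by a path of length $2s$ in $\mathcal T$. Number its nodes $0,\dots,2s$. Let $\varphi(v)$ be the number of the path node nearest to the bag of $v$. Then $\varphi^TL\varphi\le2s\eta$ and $|\varphi^T(\nu_a-\nu_b)|=2s$. By Cauchy–Schwarz,
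$$\|\xi_{ab}\|^2\ge\frac{(2s)^2}{2s\eta}=2W.$$

With probability at least $(4P)^{-4}$, we have $a,x\in A$ and $b,y\in B$. Condition on this event. The vectors $\xi_{ab}$ and $\xi_{xy}$ are then independent and identically distributed.

By the usual volume bound for a $\frac12$-net, the unit sphere in dimension at most $2\omega$ can be partitioned into at most $5^{2\omega}$ sets of diameter at most 1. So with probability at least $5^{-2\omega}$, the directions of the two vectors lie in the same set. In that case their angle is at most $60^\circ$, and $\langle\xi_{ab},\xi_{xy}\rangle\ge W$.

No edge joins $A$ to $B$, so $g_S$ vanishes on $A\times B$. By (3),
$$f_{ab}(x)-f_{ab}(y)=g_S(a,x)+g_S(b,y)+\langle\xi_{ab},\xi_{xy}\rangle\ge W.\qquad∎$$

Fix $\varepsilon\in(0,1]$. Choose an integer $h\ge1$ such that $\beta=\beta(2h+2)$ satisfies
$$2^{-(1+\varepsilon/2)^h}\le\beta/4.$$
Since $\log(1/\beta)=O(h)$, we can take $h=O(\varepsilon^{-1}\log(2/\varepsilon))$. Put $\gamma=\varepsilon\beta/16$.

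**Lemma 10.** Let $|X|\ge1/\beta$, and let $a,b$ be independent uniform vertices of $X$. With probability at least $\beta/2$, there are $f\in\{f_{ab},-f_{ab}\}$ and $\theta\in\mathbb R$ such that the sets
$$X'=\{x\in X:f(x)>\theta\},\qquad X''=\{x\in X:f(x)\le\theta+1\}$$
satisfy
$$|X'|^{1+\varepsilon}+|X''|^{1+\varepsilon}\le(1-\gamma)|X|^{1+\varepsilon}.\tag{6}$$

*Proof.* By Lemma 9, with probability at least $\beta/2$ the pair $a,b$ satisfies
$$\Pr_{x,y}[f_{ab}(x)-f_{ab}(y)\ge2h+2]\ge\beta/2.$$
For any such $x,y$, either $f_{ab}(x)$ is at least $h+1$ above the median of $f_{ab}$ on $X$, or $f_{ab}(y)$ is at least $h+1$ below it. So for one choice of $f=\pm f_{ab}$, with median $\mu$, at least a $\beta/4$ fraction of $X$ has $f>\mu+h$.

Let $t_i$ be the fraction of $X$ with $f>\mu+i$. Then $\frac12\ge t_0\ge\dots\ge t_h\ge\beta/4$. Some $i<h$ satisfies $t_{i+1}\ge t_i^{1+\varepsilon/2}$, since otherwise $t_h<2^{-(1+\varepsilon/2)^h}\le\beta/4$.

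Take $\theta=\mu+i$. Dividing the left side of (6) by $|X|^{1+\varepsilon}$ gives
$$t_i^{1+\varepsilon}+(1-t_{i+1})^{1+\varepsilon}\le2^{-\varepsilon/2}t_{i+1}+1-t_{i+1}\le1-\tfrac\varepsilon4\,t_{i+1}\le1-\gamma.\qquad∎$$

**The algorithm.** Start with $X=V$. If $|X|<1/\beta$, record all pairs in $X$. Otherwise, repeatedly sample $a,b\in X$ and query both against all of $X$, until some sign and threshold satisfy (6). Then recurse on $X'$ and $X''$. At the end, apply Lemma 5.

Since $f$ changes by at most 1 along an edge, every edge inside $X$ lies inside $X'$ or inside $X''$. So all edges are recorded, and the output is always correct.

Summing (6) over the recursion tree shows that the sets that are split have total size at most $n^{1+\varepsilon}/\gamma$. It also shows that the leaves have total size at most $n^{1+\varepsilon}$. Splitting $X$ costs at most $4|X|/\beta$ queries in expectation, and a leaf $X$ records at most $|X|/\beta$ pairs. The expected total is therefore
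$$O\big(n^{1+\varepsilon}/(\varepsilon\beta^2)\big)=n^{1+\varepsilon}\exp\big(O(\varepsilon^{-1}\log(2/\varepsilon))\big).$$
Taking $\varepsilon=\sqrt{\log\log n/\log n}$ proves Theorem 2. ∎

## 6. Proof of Theorem 4

Let $N\ge10$ be the largest even number that is at most $n-2$. Take two vertices $u,v$ and a set $V'$ of $N$ further vertices. If $n$ is odd, attach the remaining vertex $z$ as a leaf at $u$ in both graphs below. Then $R(z,x)=1+R(u,x)$ for all $x\ne z$, so this vertex does not affect the argument.

### The two graphs

Let $M$ be a uniformly random perfect matching of $V'$. The graph $G_0$ consists of $M$ and all edges between $\{u,v\}$ and $V'$.

To obtain $G_1$, choose five edges of $M$ uniformly at random, and let $Z$ be their ten endpoints. Modify $G_0$ as follows:

1. Replace the five edges by two disjoint stars $K_{1,4}$ that cover $Z$.
2. Delete the edges from the two star centers to $u$ and $v$.
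3. Add the edge $uv$.

Both graphs are connected. Both have treewidth at most 3, since deleting $u$ and $v$ leaves a forest.

The vertices $u,v$ are adjacent only in $G_1$, and the degree of $u$ is one smaller in $G_1$. The graph $G_0$ is planar: draw $K_{2,N}$ with matched vertices consecutive. In $G_1$, the vertices $u$, $v$ and a star center have four common neighbors, so $G_1$ contains $K_{3,3}$. An algorithm for any of the three problems must therefore distinguish $G_0$ from $G_1$.

### Their resistances

**Lemma 11.** The resistances in $G_0$ and $G_1$ agree on every pair not contained in $Z$. In $G_0$, the answer to a given query depends only on whether the queried pair belongs to $M$.

*Proof.* Let $S=\{u,v\}$. In either graph, symmetry gives $\nu_x=\frac12(e_u+e_v)$ for all $x\in V'$. If $u$ has potential 1 and $v$ has potential 0, every vertex of $V'$ thus has potential $\frac12$. The current leaving $u$ is $N/2$ in $G_0$, and $(N-2)/2+1=N/2$ in $G_1$. So $R(u,v)=2/N$ in both graphs.

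The matrix $L[V',V']$ is block diagonal. The blocks of a matching edge and of a star are
$$\begin{pmatrix}3&-1\\-1&3\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}4&-\mathbf 1^T\\-\mathbf 1&3I_4\end{pmatrix}.$$
The inverse of the first block has diagonal entries $3/8$ and off-diagonal entries $1/8$. The inverse of the second has diagonal entry $(4-\frac43)^{-1}=\frac38$ at the center, and $\frac13+\frac19\cdot\frac38=\frac38$ at each leaf.

Thus $g_S(x,x)=3/8$ for every $x\in V'$ in both graphs. By (3), for distinct $x,y\in V'$,
$$R(x,u)=R(x,v)=\frac38+\frac1{2N},\qquad R(x,y)=\frac34-2g_S(x,y).$$
So $R(x,y)=3/4$ when $x$ and $y$ lie in different blocks, and $R(x,y)=1/2$ when they form a matching block. Both claims follow. ∎

### Finding the difference takes quadratically many queries

Consider an algorithm that makes at most $\kappa\le N^2/10^4$ queries, without repetitions. Fix its random coins and run it on $G_0$. Call a query a *hit* if the queried pair belongs to $M$. Let $t=\lceil N/100\rceil$, so $t\le N/4$.

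By Lemma 11, the positions of the first $t$ hits in the query sequence determine the run up to the $t$-th hit. They therefore determine $t$ specific pairs that $M$ must contain. A uniform perfect matching contains $t$ given distinct pairs with probability at most
$$\frac1{(N-1)(N-3)\cdots(N-2t+1)}\le(2/N)^t.$$
Hence
$$\Pr[\text{at least }t\text{ hits}]\le\binom\kappa t\Big(\frac2N\Big)^t\le\Big(\frac{2e\kappa}{tN}\Big)^t\le\Big(\frac{2e}{100}\Big)^t<0.06.$$

Now fix a matching $M$ for which there are fewer than $t$ hits, and hence fewer than $N/100$. The run on $G_0$ does not depend on $Z$. A pair in $M$ lies inside $Z$ with probability $10/N$. Any other pair lies inside $Z$ with probability at most $80/(N(N-2))\le100/N^2$.

Overall, the run on $G_0$ queries a pair inside $Z$ with probability less than
$$0.06+\frac N{100}\cdot\frac{10}N+\kappa\cdot\frac{100}{N^2}\le0.17.$$
If it queries no such pair, the runs on $G_0$ and $G_1$ are identical by Lemma 11.

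Averaging over the coins, the two outputs differ with probability less than $0.17$. An algorithm with error at most $1/3$ on each input would give different outputs with probability at least $1/3$. Since $N\ge n-3$, Theorem 4 follows. ∎

## 7. What remains open

Theorem 4 is tight up to a constant factor, and Theorem 2 is tight up to a factor $n^{o(1)}$. We do not know whether the exponent in Theorem 1 is optimal. For general connected bounded-degree graphs, the query complexity now lies between $\Omega(n\log n)$ and $n^{3/2+o(1)}$.
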